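# A short proof of the Garden of Eden theorem for Erdős $\mathscr B$-free subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller, Lemańczyk, Richard and Sell proved that every cellular automaton on an Erdős $\mathscr B$-free subshift is monotone up to a shift, and that the surjective ones and the pre-injective ones are exactly the shifts. We give a self-contained proof of about one page. Monotonicity is read off from the image of a single point, the set of $\mathscr B$-free integers itself. We also show that monotonicity can fail for hereditary $\mathscr B$-free subshifts, which answers a question of the same authors.

## 1. Introduction

### The theorem

We identify $\{0,1\}^{\mathbb Z}$ with the space of subsets of $\mathbb Z$, so that the shift is $SA=A-1$. All intervals are intervals of integers. For $\mathscr B\subset\{2,3,\dots\}$, let
$$
F=\mathbb Z\setminus\bigcup_{b\in\mathscr B}b\mathbb Z,\qquad X=\overline{\{F-n:n\in\mathbb Z\}}
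$$
be the set of $\mathscr B$-free integers and the $\mathscr B$-free subshift. Thus $A\in X$ if and only if, on each finite interval, $A$ agrees with some translate of $F$. The set $\mathscr B$ is *Erdős* if it is infinite, its elements are pairwise coprime, and $\sum_{b\in\mathscr B}1/b<\infty$.

A *cellular automaton* is a continuous map $\tau:X\to X$ that commutes with $S$. By uniform continuity it has a *radius* $\ell\ge0$: whether $0\in\tau(A)$ depends only on $A\cap[-\ell,\ell]$. The automaton is

- *pre-injective* if $\tau(A)\ne\tau(A')$ whenever $A\ne A'$ differ in only finitely many points;
- *monotone* if $\tau(A)\subset A$ for all $A\in X$. Equivalently, its block code satisfies $\phi(w)\le w(0)$ for every block $w$ of $X$.

**Theorem 1** (Keller–Lemańczyk–Richard–Sell [9, Theorem 1.1]). *Let $\mathscr B$ be Erdős and let $\tau$ be a cellular automaton on $X$. Then $\tau=S^t\sigma$ for some $t\in\mathbb Z$ and some monotone cellular automaton $\sigma$. Moreover,*
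$$
\tau\text{ is surjective}\iff\tau\text{ is a power of }S\iff\tau\text{ is pre-injective}.
$$

### Previous work

Call $A\subset\mathbb Z$ *admissible* if it misses a residue class modulo each $b\in\mathscr B$. For Erdős $\mathscr B$, the subshift $X$ consists of exactly the admissible sets. This is due to Sarnak [11] for the square-free integers and to El Abdalaoui, Lemańczyk and de la Rue [1, Corollary 4.2] in general. Mentzen [10] proved that every automorphism of $X$ is a power of $S$. His theorem has since been extended to lattices and number fields [2, 6], to homeomorphisms commuting with a power of $S$ [3], and to further admissible subshifts [4].

The simplest proof of the whole of Theorem 1 that I know of is still the one in [9]. Its main part is monotonicity, which takes three stages:

1. It imports the description of $X$ by admissibility from [1].
2. For each block that $\tau$ codes by $1$, it uses the Chinese remainder theorem to build an admissible word containing many copies of that block [9, Lemma 3.1].
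3. A second Chinese remainder construction, with new size estimates, merges all these words into one admissible set. If $\tau$ is not monotone up to a shift, the image of this set is not admissible [9, Proposition 3.2].

The arguments for invertible maps in [2, 3, 10] also construct admissible test sets with inadmissible images.

### What is new

The proof below removes stages 2 and 3 and proves stage 1 directly. The usual sieve argument for stage 1 finds an admissible pattern in $F$. At no extra cost, it finds the pattern at a prescribed position modulo $b$ (Lemma 2). Given this, one residue class missed by $\tau(F)$ yields both the shift $t$ and monotonicity in a few lines. No test set is constructed, and the Chinese remainder theorem is used once in total. The proof uses no result about $\mathscr B$-free systems.

The new part is this deduction, which is Step 1 below. The sieve is classical, and its set-up follows [2, Section 4]. A local–global principle with prescribed congruences appears in [6, Section 3]. The idea of exploiting a missed residue class goes back to [10]. The short Steps 2 and 3 are essentially those of [9].

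Section 2 contains the complete proof of Theorem 1. Section 3 contains two supplements: the more general Theorem 4.8 of [9], and a counterexample to a question in [9, Section 7] that I have not found answered elsewhere.

## 2. Proof of Theorem 1

Every $A\in X$ is admissible. Otherwise some finite subset of $A$ would meet all classes modulo some $b\in\mathscr B$, and such a set lies in no translate of $F$. The following lemma gives the converse.

**Lemma 2.** *Let $A$ be an admissible subset of a finite interval $I$. If $b\in\mathscr B$ and $A$ misses $t+b\mathbb Z$, then*
$$
(F-n)\cap I=A\quad\text{for some }n\equiv-t\pmod b .
$$

*Proof.* For each $c\in\mathscr B$ choose a class $t_c+c\mathbb Z$ missed by $A$. Do this so that $t_b=t$ and each $j\in I\setminus A$ equals $t_{c(j)}$ for some $c(j)\in\mathscr B$. This is possible because $A$ misses $j+c\mathbb Z$ for each of the infinitely many $c\in\mathscr B$ with $c\ge|I|$.

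Take a finite set $C\subset\mathscr B$ that contains $b$ and all the $c(j)$, and is so large that
$$
|A|\sum_{c\in\mathscr B\setminus C}\frac1c<1 .
$$
Put $P=\prod_{c\in C}c$. By the Chinese remainder theorem there is $u\ge-\min I$ with $u\equiv-t_c\pmod c$ for all $c\in C$. For $n=u+Pk$ and $j\in I$, the number $n+j$ has a divisor in $C$ exactly when $j\notin A$. It remains to find $k$ such that no $u+Pk+a$ with $a\in A$ has a divisor in $\mathscr B\setminus C$.

For $a\in A$ and $c\in\mathscr B\setminus C$, let $\rho_K(a,c)$ be the proportion of $k\in\{1,\dots,K\}$ with $c\mid u+Pk+a$. Since $P$ and $c$ are coprime, $\rho_K(a,c)\to1/c$ as $K\to\infty$. The $K$ numbers $u+Pk+a$ are distinct and lie in $[1,MK]$, where $M=u+P+\max I$. Hence $\rho_K(a,c)\le M/c$, and dominated convergence gives
$$
\sum_{a\in A}\ \sum_{c\in\mathscr B\setminus C}\rho_K(a,c)\ \longrightarrow\ |A|\sum_{c\in\mathscr B\setminus C}\frac1c<1 .
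$$
So for large $K$, some $k\le K$ is as required. ∎

Applying the lemma to $A\cap I$ for all finite intervals $I$ shows that every admissible set $A$ lies in $X$. In particular, $X$ is *hereditary*, that is, closed under taking subsets.

**Step 1: monotonicity.** Let $\ell$ be a radius of $\tau$. Fix $b\in\mathscr B$ with $b>2\ell$, and an interval $I\supset[-\ell,\ell]$ of exactly $b$ integers. Since $\tau(F)$ is admissible, it misses a class modulo $b$. Write this class as $-t+b\mathbb Z$ with $t\in I$.

Suppose that $A\in X$ and $t\notin A$. Then $A\cap I$ misses $t+b\mathbb Z$. By Lemma 2, $A$ agrees on $I$ with $F-n$ for some $n\equiv-t\pmod b$. Since $n\notin\tau(F)$, we have $0\notin\tau(F-n)$, and therefore $0\notin\tau(A)$.

Thus $0\in\tau(A)$ implies $t\in A$. Applying this to all translates of $A$ gives $\tau(A)+t\subset A$. So $\sigma=S^{-t}\tau$ is monotone.

**Step 2: if $\tau$ is surjective, then $\tau=S^t$.** In this case $\sigma$ is surjective, so $F=\sigma(A)\subset A$ for some $A\in X$. Let $c\in\mathscr B$. If $c\nmid r$, then $F$ meets $r+c\mathbb Z$, by Lemma 2 applied to the set $\{r\}$ and the missed class $c\mathbb Z$. So the class modulo $c$ that $A$ misses must be $c\mathbb Z$. As this holds for all $c\in\mathscr B$, we get $A=F$. Hence $\sigma$ fixes $F$, whose orbit is dense, and $\sigma$ is the identity.

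**Step 3: if $\tau$ is pre-injective, then $\tau=S^t$.** In this case $\sigma$ is pre-injective. Let $A\in X$ be finite. All subsets of $A$ lie in $X$, and $\sigma$ maps them injectively to subsets of $A$, so it permutes them. Thus $A=\sigma(A')\subset A'$ for some $A'\subset A$, which gives $\sigma(A)=A$. Finite sets are dense in $X$ by heredity, so $\sigma$ is the identity.

Finally, every power of $S$ is both surjective and pre-injective. This proves Theorem 1. ∎

## 3. Two supplements

### Dropping summability

The condition $\sum1/b<\infty$ was used only to prove Lemma 2. It can be replaced by the assumption that $X$ contains every admissible set.

**Proposition 3.** *The conclusions of Theorem 1 hold whenever $\mathscr B$ is infinite and pairwise coprime and $X$ contains every admissible set.*

*Proof.* It suffices to prove Lemma 2 under these hypotheses. Let $A,I,b,t$ be as in that lemma, and put $C=\{c\in\mathscr B\setminus\{b\}:c<|A|+b\}$. For each $c\in C$ choose a class $t_c+c\mathbb Z$ missed by $A$.

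In each of the $b-1$ classes modulo $b$ other than $t+b\mathbb Z$, choose an integer outside $I$ that is congruent to $t_c+1$ modulo every $c\in C$. Add these integers to $A$ to obtain $A'$. Modulo $b$, the set $A'$ misses exactly the class of $t$. Modulo $c\in C$, it misses the class of $t_c$. All other elements of $\mathscr B$ exceed $|A'|$. So $A'$ is admissible.

By hypothesis, $A'$ agrees with some $F-n$ on an interval containing $I\cup A'$. Then $(F-n)\cap I=A$. Also, $A'\subset F-n$ misses $-n+b\mathbb Z$, so $n\equiv-t\pmod b$. ∎

This recovers [9, Theorem 4.8]. That theorem is stated for *primitive* $\mathscr B$ (no element divides another) such that $X$ contains every admissible set. Its proof in [9] first reduces to the infinite, pairwise coprime case by a result of [7], and that case is Proposition 3.

### Dropping coprimality

It is asked in [9, Section 7] whether the monotonicity statement extends to all hereditary $\mathscr B$-free subshifts. It does not, even when $\sum1/b<\infty$.

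We use one known fact: if $\mathscr B$ is primitive, contains an infinite pairwise coprime subset and satisfies $\sum1/b<\infty$, then $X$ is hereditary. This is a special case of [8, Theorem 3], since such a set is taut [5].

**Proposition 4.** *Let $p_1,q_1,p_2,q_2,\dots$ be distinct odd primes whose reciprocals have a finite sum, and let*
$$
\mathscr B=\{4\}\cup\{2p_i,\ 2q_i,\ p_iq_i: i\ge1\}.
$$
*Then $X$ is hereditary, and*
$$
\tau(A)=\bigl\{n:\ n+\{1,2,3\}\subset A\ \text{ or }\ n+\{5,6,7\}\subset A\bigr\}
$$
*defines a cellular automaton on $X$ such that no $S^{-t}\tau$ is monotone.*

*Proof.* Heredity follows from the fact just quoted. The map $\tau$ is continuous on $\{0,1\}^{\mathbb Z}$ and commutes with $S$. To prove $\tau(X)\subset X$, it therefore suffices to show that $\tau(F)\in X$.

Three consecutive integers in $F$ must be congruent to $1,2,3$ modulo $4$, so $\tau(F)\subset4\mathbb Z$. If $n$ is even, $p_i\mid n+2$ and $q_i\mid n+6$, then neither $n+2$ nor $n+6$ lies in $F$, so $n\notin\tau(F)$. Hence $\tau(F)$ misses a class modulo $2$ and a class modulo each $p_iq_i$. In other words, it is admissible for the Erdős set
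$$
\mathscr B'=\{2\}\cup\{p_iq_i:i\ge1\}.
$$
Every $\mathscr B'$-free integer lies in $F$. By Lemma 2 for $\mathscr B'$, each finite subset of $\tau(F)$ therefore lies in a translate of $F$. Since $X$ is hereditary and closed, $\tau(F)\in X$.

Finally, $\{1,2,3\}$ is a subset of $F$ and so belongs to $X$. Its image is $\{-4,0\}$, which lies in no translate of $\{1,2,3\}$. ∎
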